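# Homotopy nilpotent groups and finite limits of infinite loop spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the loop space of a connected $p$-local space $Z$ is homotopy nilpotent, in the sense of Biedermann and Dwyer, if and only if $Z$ is a component of a finite homotopy limit of infinite loop spaces along arbitrary maps. A $d$-dimensional limit has class at most $p^d$, and this is optimal for all $p$ and $d$. Rationally, the class equals the least possible dimension plus one. Integrally the characterization fails, already for the fibre of one map between infinite loop spaces.

## 1. Introduction

Let $\mathcal C$ be the $\infty$-category of pointed connected spaces. Write $P_n$ for the $n$-excisive approximation of the identity, and $Q=P_1=\Omega^\infty\Sigma^\infty$. Homotopy $n$-nilpotent groups [BD] are the homotopy algebras of the theory $\mathcal T_n$ spanned by the functors $(\Omega P_n)^k$. For $Z\in\mathcal C$, let $\operatorname{nil}(Z)$ be the least $n\ge1$ such that the loop structure of $\Omega Z$ extends to a $\mathcal T_n$-algebra structure, or $\infty$ if there is none.

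### Previous results

The main theorem of Biedermann and Dwyer [BD] says that $\Omega P_nX$ is the free homotopy $n$-nilpotent group on $\Omega X$. In particular, every map $X\to Z$ with $\operatorname{nil}(Z)\le n$ factors through $P_nX$. The following was known about the spaces $Z$ to which this applies.

* Values of $n$-excisive functors have $\operatorname{nil}\le n$ [BD]. Biedermann [Bi] proved the converse.
* Costoya, Scherer and Viruel [CSV] proved $\operatorname{cocat}(Z)\le\operatorname{epfl}(Z)\le\operatorname{nil}(Z)$, with equalities for classifying spaces of discrete nilpotent groups. Here $\operatorname{epfl}(Z)$ is the least length of a tower of principal fibrations building $Z$ whose fibres are infinite loop spaces. They report that they could find no space with $\operatorname{epfl}<\operatorname{nil}$.
* The map from the identity to $\operatorname{Tot}_d:=\operatorname{Tot}_d(Q^{\bullet+1})$ is a $P_{d+1}$-equivalence [AK, AC]. This gives maps $\operatorname{Tot}_d\to P_{d+1}$.

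For odd spheres, the $p$-local Goodwillie tower changes only at powers of $p$ [AM]. More is known for the circle [Be, K2, Ne]. To my knowledge, there was no characterization of homotopy nilpotence independent of the calculus of functors, and no general comparison of the two towers in the opposite direction.

### New results

**Definition.** The *limit dimension* $\operatorname{ld}(Z)$ is the least $d$ such that $Z$ is the base-point component of the homotopy limit of a diagram $Y\colon J\to\mathcal S_*$, where the nerve of $J$ has dimension at most $d$ and every $Y_j$ is equivalent to an infinite loop space. The maps in the diagram are arbitrary pointed maps.

For a subring $R\subseteq\mathbb Q$, an *$R$-local space* means a nilpotent space with $R$-local homotopy groups.

**Theorem A.** *Let $Z\in\mathcal C$.*

1. *$\operatorname{ld}(Z)+1\le\operatorname{nil}(Z)$.*
2. *If $Z$ is rational, then $\operatorname{nil}(Z)=\operatorname{ld}(Z)+1$.*
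3. *Suppose that $R\ne\mathbb Q$ has only finitely many non-invertible primes, the largest being $p$; for example, $R=\mathbb Z_{(p)}$. If $Z$ is $R$-local, then*
$$\operatorname{nil}(Z)\le p^{\operatorname{ld}(Z)}.$$

Part (1) follows readily from the known results. The upper bounds are new. In cases (2) and (3), $\Omega Z$ is therefore homotopy nilpotent if and only if $\operatorname{ld}(Z)<\infty$. Both the bound and the hypothesis on $R$ are optimal.

**Theorem B.**

1. *For every prime $p$ and every $d\ge1$ there is a $p$-local $Z$ with $\operatorname{ld}(Z)=d$ and $\operatorname{nil}(Z)=p^d$.*
2. *For $p$ odd, the Postnikov section $\tau_{\le4p-3}S^3_{(p)}$ has $\operatorname{epfl}=2$ and $\operatorname{nil}=p$.*
3. *The space $Z=\operatorname{fib}\big(QS^3\to Q(QS^3/S^3)\big)$ has $\operatorname{ld}=1$, $\operatorname{epfl}=2$ and $\operatorname{nil}=\infty$. So does $Z_R$ whenever $R$ has infinitely many non-invertible primes.*

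Parts (2) and (3) settle the problem left open in [CSV]. Theorem A also extends the universal property in the main theorem of [BD] to targets on which no nilpotent structure is given.

**Corollary C.** *Let $X\in\mathcal C$. Every map from $X$ to a $p$-local space of limit dimension at most $d$ factors through $P_{p^d}X$. For the map $X\to(\operatorname{Tot}_dX)_{(p)}$ the factorization can be chosen naturally in $X$. Rationally, $p^d$ can be replaced by $d+1$.*

For example, an element of $\pi_*X$ that vanishes in $P_{p^d}X$ vanishes in $\operatorname{Tot}_d(\mathbb F_p^{\bullet+1}X)$. So it has mod $p$ unstable Adams filtration greater than $d$. I do not determine whether every $p$-local space of finite $\operatorname{epfl}\ge3$ has finite $\operatorname{nil}$.

The proof assigns weights to polynomial functors, in the spirit of Bondarko [Bo]. The required orthogonality comes from the Segal conjecture. The use of Sylow subgroups follows the idea of the Kahn–Priddy theorem. Fixed points of partition complexes are studied in detail in [ADL]; we need only an elementary estimate. Libman [Li] related limits of the kind considered here to retracts of Bousfield–Kan stages.

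## 2. Preliminaries

All categories, limits and colimits are $\infty$-categorical. Limits in $\mathcal C$ are base-point components of limits in $\mathcal S_*$. A space is *$c$-connective* if it is $(c-1)$-connected, so $0$-connective means nonempty. Obstruction theory gives:

**(O)** A limit of $c$-connective spaces over a poset of dimension at most $c$ is nonempty.

In Sections 2–6, functors of a space or spectrum variable are reduced and preserve filtered colimits. We write $\operatorname{Nat}$ and $\operatorname{nat}$ for spaces and spectra of natural transformations. For a functor $F$, the symbol $P_kF$ denotes its $k$-excisive approximation. We use the following standard facts.

**(G1)** [Go] The operation $P_k$ preserves finite limits and filtered colimits, and all colimits of spectrum-valued functors. The layers are $\mathbf D_kF(X)=(\partial_kF\wedge X^{\wedge k})_{h\Sigma_k}$. For space-valued $F$ there are fibre sequences
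$$P_kF\to P_{k-1}F\to\Omega^\infty\Sigma\mathbf D_kF .$$
Goodwillie's construction evaluates $F$ only on the connected spaces $X*U$ with $U\neq\emptyset$. Hence $P_kF$ depends only on $F|_{\mathcal C}$, and restriction to $\mathcal C$ is fully faithful on $k$-excisive functors. When necessary, we extend a functor on $\mathcal C$ to $\mathcal S_*$ by first taking base-point components.

**(G2)** [AC, Prop. 3.1] The maps from $F\circ G$ to $(P_kF)\circ G$ and to $F\circ P_kG$ are $P_k$-equivalences.

Applying this to smash powers of $\bigoplus F_i$ shows that $P_k(F_1\wedge\dots\wedge F_u)$ depends only on the $P_kF_i$. It vanishes if $P_{a_i-1}F_i=0$ for all $i$ and $k<\sum a_i$.

**(G3)** [AK, AM] For $k\ge2$, let $K_k$ be the pointed $\Sigma_k$-complex whose $s$-cells, other than the base point, are the chains $\hat0=\lambda_0<\dots<\lambda_s=\hat1$ in the partition lattice $\Pi_k$. The map $\partial_k\mathrm{id}\to\partial_k\operatorname{Tot}_s$ is Spanier–Whitehead dual to $\operatorname{sk}_sK_k\subseteq K_k$. The space $K_k$ is the suspension of the unreduced suspension of $|\Pi_k\setminus\{\hat0,\hat1\}|$. Nonequivariantly it is a wedge of $(k-1)$-spheres.

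Put $\mathbf D_k=\mathbf D_k(\mathrm{id})$. By (G3), $\mathbf D_kX$ is $1$-connective for $X\in\mathcal C$, so $P_n$ preserves $\mathcal C$.

**(G4)** (See [K3].) The layers of $\Sigma^\infty\Omega^\infty$ are $E\mapsto E^{\wedge u}_{h\Sigma_u}$. For $X\in\mathcal C$ there is a natural Snaith splitting $\Sigma^\infty QX\simeq\bigoplus_{u\ge1}(\Sigma^\infty X)^{\wedge u}_{h\Sigma_u}$.

The map $P_m\to Q$ splits the unit, giving
$$\Sigma^\infty P_m\simeq\Sigma^\infty\oplus\Sigma^\infty(P_m/\mathrm{id}).\tag{2.1}$$
By (G2), $P_m$ kills the second summand.

**Lemma 2.1.** *If $P_{a-1}F\simeq *$ and $m\geq 1$, then $F\to F\circ P_m$ is a $P_a$-equivalence.*

*Proof.* By (G1) and (G2) we may assume $F(X)=(\partial\wedge(\Sigma^\infty X)^{\wedge a})_{h\Sigma_a}$. Substitute (2.1). Each additional summand involves $a$ reduced smash factors, at least one of which is killed by $P_1$. So $P_a$ kills it. ∎

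## 3. The monad $P_n$ and the lower bound

By (G2), the localization $F\mapsto P_nF$ of endofunctors of $\mathcal S_*$ is compatible with composition. It is therefore monoidal, and its right adjoint is lax monoidal [Lu, 2.2.1.9]. Consequently:

* $P_n$ is a monad;
* every $n$-excisive endofunctor is naturally a $P_n$-bimodule;
* there is a map of monads $P_n\to Q$.

Let $\mathcal N_n$ be the category of $P_n$-algebras in $\mathcal C$. The forgetful functor $\mathcal N_n\to\mathcal C$ creates limits. Restriction along $P_n\to Q$ lifts $\Omega^\infty$ to a functor $\operatorname{triv}\colon\mathrm{Sp}_{\ge1}\to\mathcal N_n$.

The next proposition reformulates results of [BD] and [Bi]. We include a proof, following their ideas, because we need to keep track of the delooping.

**Proposition 3.1.** *For $Z\in\mathcal C$ the following are equivalent:*

*(a) $\operatorname{nil}(Z)\le n$;*

*(b) $Z$ underlies an object of $\mathcal N_n$;*

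*(c) $Z\simeq F(S^0)$ for an $n$-excisive functor $F$.*

*Proof.* Write $h_W=\operatorname{Map}_*(W,-)$ for $W$ a finite wedge of circles. The objects of $\mathcal T_n$ are the functors $P_n(h_W)\simeq h_W\circ P_n$. The $h_W$ themselves span the theory of groups, whose category of algebras is $\mathcal C$.

(c)⇒(b). The functor $F$ is a left $P_n$-module.

(b)⇒(a). For $n$-excisive $H$, form the bar construction $|H\circ P_n^{\circ\bullet}(Z)|$. This preserves finite products in $H$, so it defines a $\mathcal T_n$-algebra. On the free right module $h_W\circ P_n$ its value is $h_W(Z)$, naturally in $W$. So it extends the loop structure of $\Omega Z$.

(a)⇒(c). The category of $\mathcal T_n$-algebras is freely generated by $\mathcal T_n^{op}$ under sifted colimits. For $n$-excisive $H$, let $A\mapsto H\langle A\rangle$ be the extension of $\operatorname{Nat}(-,H)$ that preserves sifted colimits. By Yoneda, $H\langle A\rangle$ is a sifted colimit of values $H(W)$. For $t\in\mathcal T_n$ we have
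$$\operatorname{Nat}(t,h_W\circ P_n)\simeq h_W(\operatorname{Nat}(t,P_n)),$$
so the connected space underlying $A$ is $P_n\langle A\rangle$.

Choose $A$ with underlying space $Z$, and put $F_k(K)=P_k(-\wedge K)\langle A\rangle$ for $k\le n$. Sifted colimits preserve fibre sequences with connected base, and commute with $\Omega^\infty$ on connective spectra. So there are fibre sequences $F_k\to F_{k-1}\to\Omega^\infty\mathbf H_k$, where $\mathbf H_k$ is a colimit of the $k$-excisive spectrum-valued functors $K\mapsto\Sigma\mathbf D_k(W\wedge K)$. By induction $F_n$ is $n$-excisive, and $F_n(S^0)\simeq Z$. ∎

**Proof of Theorem A(1).** Let $\Gamma_s$ be the total fibre of the $s$-cube of unit maps $U\mapsto Q^{|U|}$. Thus $\Gamma_0=\mathrm{id}$ and $\Gamma_{s+1}=\operatorname{fib}(\Gamma_s\to\Gamma_s\circ Q)$. Lemma 2.1 gives $P_s\Gamma_s\simeq *$ by induction.

Let $Z=F(S^0)$ with $F$ $n$-excisive. By (G2), $P_n(\Gamma_n\circ F)\simeq *$. Hence
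$$Z\longrightarrow\lim_{\emptyset\ne U\subseteq\{1,\dots,n\}}P_n(Q^{|U|}\circ F)(S^0)$$
has contractible fibre over the base point. It is therefore an equivalence onto the base-point component. Each vertex is an infinite loop space, since $P_n$ commutes with $\Omega^\infty$. The indexing poset has dimension $n-1$. ∎

## 4. Weights

Fix $R\subseteq\mathbb Q$. Write $\Sigma^\infty_R$ for the $R$-localized suspension spectrum and $Q_R=\Omega^\infty\Sigma^\infty_R$. In this section we consider functors from $\mathcal C$ to $R$-local spectra.

A *cell of weight $e\in\mathbb Z$* is a functor
$$X\longmapsto\Sigma^e(\Sigma^\infty_RX^{\wedge j})_{hG},\qquad j\ge1,\quad G\le\Sigma_j .$$
Let $\mathcal W_{\le e}$ be the class of functors $F$ such that every $P_kF$ is a retract of a finite iterated extension of cells of weight at most $e$. Define $\mathcal W_{\ge0}$ in the same way, using cells of nonnegative weight.

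These classes are closed under retracts and extensions. Since cells are homogeneous, they are also closed under $P_k$ and $\mathbf D_k$. The class $\mathcal W_{\ge0}$ is closed under finite colimits.

**Lemma 4.1.** *Let $F_i\in\mathcal W_{\le-c_i}$ with $c_i\ge0$, let $u_i\ge1$, and let $H\le\prod_i\Sigma_{u_i}$. Then*
$$\Big(\bigwedge_iF_i^{\wedge u_i}\Big)_{hH}\in\mathcal W_{\le-\sum c_i}.$$
*Also, $\mathcal W_{\ge0}$ is closed under $F\mapsto F^{\wedge u}_{h\Sigma_u}$.*

*Proof.* By (G2) and closure under retracts, we may assume that each $F_i$ is a finite extension of cells. The product filtration is finite and $H$-equivariant. Passing to its associated graded, we may assume that each $F_i$ is a finite sum of cells.

The functor is then a finite sum of functors $(S^{-V}\wedge\Sigma^\infty_RX^{\wedge j})_{hG}$. Here $G\le\Sigma_j$, and $V$ is the permutation representation on the desuspension coordinates. Each $i$ contributes at least one orbit of smash factors, so $\dim V^G\ge\sum c_i$. Thus $S^V$ is a finite $G$-complex whose cells, apart from the base point, have dimension at least $\sum c_i$. Orbits are self-dual, so $S^{-V}$ is built from spectra $\Sigma^{-e}\mathbb S[G/G']$ with $e\ge\sum c_i$. This proves the first statement.

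For the second statement, the same argument applies with $S^V$ in place of $S^{-V}$. ∎

Call $G$ *positive* if $G\in\mathcal W_{\ge0}$ and
$$\operatorname{fib}(G(X)\to P_kG(X))\text{ is $(k+1)$-connective for all }k\ge0\text{ and }X\in\mathcal C.\tag{4.1}$$

**Lemma 4.2.** *The functor $\Sigma_R^\infty$ is positive, and finite colimits of positive functors are positive. If $F\colon\mathcal C\to\mathcal C$ and $\Sigma^\infty_RF$ is positive, then so is $\Sigma^\infty_RQ_RF\simeq\Sigma_R^\infty QF$.*

*Proof.* Condition (4.1) holds for cells of nonnegative weight. It is preserved by colimits, extensions and retracts. This proves the first two statements.

Put $G=\Sigma^\infty_RF$. The map $G^{\wedge u}_{h\Sigma_u}\to(P_kG)^{\wedge u}_{h\Sigma_u}$ is a $P_k$-equivalence with $(k+1)$-connective fibre. By the proof of Lemma 4.1, its target is a retract of a finite extension of cells of nonnegative weight, so the target satisfies (4.1). Hence $G^{\wedge u}_{h\Sigma_u}$ is positive. Now apply the Snaith splitting, noting that $P_k$ kills the summands with $u>k$. ∎

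**Lemma 4.3.** *Let $G,H$ be finite groups and $T$ a finite $G\times H$-set. Then $(\mathbb S_R[T]_{hG})^{hH}$ is connective.*

*Proof.* Put $M=\mathbb S_R[T]_{hG}$. The map $M\to\prod_qM^\wedge_q$ is a map of connective spectra with rational fibre. It induces an equivalence on $H$-Tate constructions. By the norm sequences, it suffices to show that $(M_q^\wedge)^{hH}$ is connective for each prime $q$ not invertible in $R$. By transfer we may assume that $G$ and $H$ are $q$-groups.

For a $q$-group $P$ and a finite $P$-set $T$, the Segal conjecture [Ca] and the tom Dieck splitting give
$$(\mathbb S[T]^{hP})^\wedge_q\simeq\bigoplus_{(L)\le P}\big(\mathbb S[T^L]_{hW_PL}\big)^\wedge_q ,$$
naturally in $T$.

Take $P=G$ and the summand $L=1$. By naturality, $M^\wedge_q$ is an $H$-equivariant retract of $(\mathbb S[T]^{hG})^\wedge_q$. So $(M^\wedge_q)^{hH}$ is a retract of $(\mathbb S[T]^{h(G\times H)})^\wedge_q$. This is connective, by the formula with $P=G\times H$. ∎

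**Proposition 4.4.** *If $F\in\mathcal W_{\le-c}$ and $G$ is positive, then $\operatorname{nat}(F,G)$ is $c$-connective.*

*Proof.* First let $F=(\Sigma_R^\infty X^{\wedge j})_{hH}$ and $G=(\Sigma^\infty_RX^{\wedge k})_{hH'}$ be cells of weight $0$. By (G1) we may compute on $\mathcal S_*$.

The functor $X^{\wedge j}$ is the total cofibre of the cube $S\mapsto\operatorname{Map}_*(S_+,X)$, where $S\subseteq\{1,\dots,j\}$. By Yoneda, $\operatorname{nat}(\Sigma^\infty_RX^{\wedge j},G)$ is the total fibre of the cube $G(S_+)=\mathbb S_R[S^k]_{hH'}$ of collapse maps. This total fibre is $\Sigma_j$-equivariantly $\mathbb S_R[T]_{hH'}$, where $T$ is the set of surjections $\{1,\dots,k\}\to\{1,\dots,j\}$. Therefore
$$\operatorname{nat}(F,G)\simeq(\mathbb S_R[T]_{hH'})^{hH},$$
which is connective by Lemma 4.3.

Now let $F$ and $G$ be general. Taking shifts, extensions and retracts shows that $\operatorname{nat}(F,\mathbf D_kG)\simeq\operatorname{nat}(P_kF,\mathbf D_kG)$ is $c$-connective. So the tower $\operatorname{nat}(F,P_kG)$ consists of $c$-connective spectra and is surjective on $\pi_c$. Its limit is thus $c$-connective. By (4.1), this limit is $\operatorname{nat}(F,G)$. ∎

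## 5. The weight of the Goodwillie tower

In Sections 5 and 6, $R$ is either $\mathbb Q$ or a ring as in Theorem A(3). For $m\ge1$ put
$$\ell(m)=\begin{cases}m-1&\text{if }R=\mathbb Q,\\ \lfloor\log_pm\rfloor&\text{otherwise.}\end{cases}$$

**Lemma 5.1.** *Let $q$ be prime, $k\ge2$, and $H\le\Sigma_k$ a $q$-group. Then $K_k^H$ is $\lceil\log_qk\rceil$-connective.*

*Proof.* The space $K_k^H$ is the double suspension, as in (G3), of the proper part $\bar L$ of the lattice $L=\Pi_k^H$. It is connected, which settles the case $k\le q$. Otherwise put $r=\lceil\log_qk\rceil-1\ge1$, so that $q^r<k$.

Consider the $H$-set of blocks of a coatom of $L$. It has no nontrivial proper quotient. If it is transitive, its stabilizers are maximal subgroups, so it has $q$ elements. If not, it maps onto a trivial two-point $H$-set, so it has two elements.

Hence a meet of at most $r$ coatoms has at most $q^r<k$ blocks, and so lies in $\bar L$. Cover $\bar L$ by the cones below the coatoms. By the nerve theorem, $\bar L$ is equivalent to the simplicial complex of sets of coatoms whose meet is not $\hat0$. This complex contains the full $(r-1)$-skeleton of the simplex on its vertices, so it is $(r-2)$-connected. Its double suspension is $r$-connected. ∎

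**Lemma 5.2.** $(\mathbf D_{m+1})_R\in\mathcal W_{\le-\ell(m)-1}$.

*Proof.* Put $k=m+1$ and $w=\ell(m)+1$. If $R=\mathbb Q$, the functor is a retract of $\partial_k\mathrm{id}\wedge\Sigma_R^\infty X^{\wedge k}$. By (G3), this is a sum of cells of weight $1-k=-w$.

Otherwise $w=\lceil\log_pk\rceil$. Let $q$ be a non-invertible prime and $S_q\le\Sigma_k$ a Sylow $q$-subgroup. Since $q\le p$, Lemma 5.1 shows that all fixed sets of the $S_q$-space $K_k$ are $w$-connective. So $K_k$ is equivalent to an $S_q$-complex whose cells, other than the base point, have dimension at least $w$. Being finite, $K_k$ is a homotopy retract of a finite such complex. Dualizing gives
$$(\partial_k\mathrm{id}\wedge\Sigma^\infty_RX^{\wedge k})_{hS_q}\in\mathcal W_{\le-w}.$$
The indices $[\Sigma_k:S_q]$ generate the unit ideal of $R$. By transfer, $(\mathbf D_k)_R$ is a retract of the sum of these functors over $q$. ∎

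**Proposition 5.3.** $M_m:=\Sigma^\infty_R(P_m/\mathrm{id})$ *lies in* $\mathcal W_{\le-\ell(m)}$.

*Proof.* Fix $k$. We show $P_kM_m\in\mathcal W_{\le-\ell(m)}$ by downward induction on $m$. For $m\ge k$ this functor is zero.

Assume the statement for $m+1$. By (2.1), $P_k(\Sigma_R^\infty P_{m+1})\in\mathcal W_{\le0}$. Since $\ell$ is nondecreasing, it suffices to treat the cofibre of $M_{m+1}\to M_m$, which is
$$C=\operatorname{cof}(\Sigma^\infty_RP_{m+1}\to\Sigma^\infty_RP_m).$$

Put $D=\Omega^\infty\mathbf D_{m+1}$. On $\mathcal C$, the principal fibration of (G1) identifies $P_m$ with the homotopy orbits of $D$ acting on $P_{m+1}$. The bar filtration gives an exhaustive filtration of $C$ with quotients
$$(\Sigma\Sigma^\infty_RD)^{\wedge t}\wedge(\mathbb S_R\oplus\Sigma_R^\infty P_{m+1}),\qquad t\ge1.$$
Those with $t>k$ are killed by $P_k$.

By (G2), (G4) and Lemmas 4.1 and 5.2, we have $\Sigma^\infty_RD\in\mathcal W_{\le-\ell(m)-1}$. So $\Sigma\Sigma^\infty_RD\in\mathcal W_{\le-\ell(m)}$. By Lemma 4.1, $P_k$ of each filtration quotient lies in $\mathcal W_{\le-\ell(m)}$. ∎

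The next step shows that natural unstable maps out of $Q_R$ can be made into maps of $P_m$-algebras, with a controlled amount of coherence. Write $\widetilde Q=\operatorname{triv}\circ\Sigma^\infty_R\colon\mathcal C\to\mathcal N_m$.

**Proposition 5.4.** *Suppose $\ell=\ell(m)\ge1$ and $G$ is positive. Then every fibre of the forgetful map*
$$\operatorname{Nat}(\widetilde Q,\operatorname{triv}G)\longrightarrow\operatorname{Nat}(Q_R,\Omega^\infty G)$$
*is $(\ell-1)$-connective.*

*Proof.* Define $N_0=\Sigma^\infty_R$ and $N_{t+1}=\operatorname{cof}(N_t\to N_t\circ P_m)$. By Lemma 2.1, $P_tN_t=0$.

We claim that $F\in\mathcal W_{\le e}$ implies
$$\operatorname{cof}(F\to F\circ P_m)\in\mathcal W_{\le e-\ell}\qquad\text{and}\qquad F\circ Q_R\in\mathcal W_{\le e}.$$
Both constructions are exact in $F$ and preserve $P_k$-equivalences. So we may take $F$ to be a cell, and after shifting we may take its weight to be $e=0$. By (2.1), the first functor is then a sum of functors
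$$\big((\Sigma_R^\infty)^{\wedge(j-u)}\wedge M_m^{\wedge u}\big)_{hH},\qquad u\ge1.$$
These lie in $\mathcal W_{\le-\ell}$ by Proposition 5.3 and Lemma 4.1. The second functor lies in $\mathcal W_{\le0}$ by the Snaith splitting and Lemma 4.1. This proves the claim. It follows that
$$N_t\circ Q_R\in\mathcal W_{\le-t\ell}.\tag{5.1}$$

The functor $\operatorname{triv}$ has a left adjoint $L$. It sends the free algebra on $X$ to $\Sigma^\infty X$, and the bar resolution of an algebra $A$ gives $LA\simeq|\Sigma^\infty P_m^{\circ\bullet}A|$. The degeneracies insert units. Hence the skeletal filtration of $(LA)_R$ has quotients $\Sigma^tN_t(A)$. The inclusion of the $0$-skeleton, $\Sigma^\infty A\to LA$, corepresents the forgetful map.

Thus $C=\operatorname{cof}(\Sigma_R^\infty Q_R\to(L\widetilde Q)_R)$ has an exhaustive filtration with quotients $\Sigma^tN_t\circ Q_R$ for $t\ge1$. Only finitely many survive each $P_k$. By (5.1) they lie in $\mathcal W_{\le t(1-\ell)}\subseteq\mathcal W_{\le1-\ell}$. So $C\in\mathcal W_{\le1-\ell}$.

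The map in the statement is $\Omega^\infty$ of a map of spectra with fibre $\operatorname{nat}(C,G)$. This fibre is $(\ell-1)$-connective by Proposition 4.4. ∎

## 6. Proof of the upper bounds

Let $Z$ be $R$-local with $\operatorname{ld}(Z)\le d$, and suppose $\ell(m)\ge d$. We show that $Z$ underlies a $P_m$-algebra. Taking $m=d+1$ or $m=p^d$ then proves Theorem A(2) and (3), by Proposition 3.1. The case $d=0$ is clear, so let $d\ge1$.

Let $I$ be the poset of nonempty subsets of $[d]=\{0,\dots,d\}$. A limit over a $d$-dimensional category is the $d$-th partial totalization of its cosimplicial replacement. So it is a limit over $I$ of products of values of the original diagram. Localization preserves finite limits in $\mathcal C$ of nilpotent spaces [MP, Chs. 4 and 6]. We may therefore assume that $Z$ is the limit in $\mathcal C$ of an $I$-diagram of connected $R$-local infinite loop spaces.

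### Special diagrams

List the elements of $I$ in order of nondecreasing cardinality. For a diagram $Y$ defined on the proper nonempty subsets of $U$, put $\Lambda_UY=\operatorname{colim}_{V\subsetneq U}Y_V$.

A *special diagram* is built recursively. For each $U$ in turn, choose $X_U\in\mathcal C$ and a map $\Lambda_UY\to X_U$. Put $Y_U=Q_RX_U$, and extend the diagram to $U$ by the composite
$$\Lambda_UY\to X_U\xrightarrow{\eta}Q_RX_U.$$
These data form a category $\mathcal D$, an iterated comma category. It carries functors $X_U\colon\mathcal D\to\mathcal C$ and a tautological diagram $Y\colon I\to\operatorname{Fun}(\mathcal D,\mathcal C)$.

**Lemma 6.1.** *Every special diagram lifts to a diagram in $\mathcal N_m$ with vertices $\widetilde QX_U$.*

*Proof.* We lift the tautological diagram to $\operatorname{Fun}(\mathcal D,\mathcal N_m)$.

The functor $X_U$ has a left adjoint $\Psi_U$. In $\Psi_U(X)$, the space chosen at $U$ is $X$, and at every $V\ne U$ the map $\Lambda_VY\to X_V$ is the identity. In particular, $X_V=*$ unless $V\supseteq U$. To verify the adjunction, construct a map out of $\Psi_U(X)$ one vertex at a time. At $U$ one chooses a map out of $X$. At every other vertex the space of choices is contractible.

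For $V\ne U$ we have
$$X_V\Psi_U\simeq\operatorname{colim}_{V'\subsetneq V}Q_RX_{V'}\Psi_U .$$
By induction and Lemma 4.2, each functor $G_{UV}=\Sigma^\infty_RX_V\Psi_U$ is positive.

The adjunction identifies the forgetful map
$$\operatorname{Nat}_{\mathcal D}(\widetilde QX_U,\widetilde QX_V)\longrightarrow\operatorname{Nat}_{\mathcal D}(Q_RX_U,Q_RX_V)\tag{6.1}$$
with $\operatorname{Nat}(\widetilde Q,\operatorname{triv}G_{UV})\to\operatorname{Nat}(Q_R,\Omega^\infty G_{UV})$. By Proposition 5.4, all fibres of (6.1) are $(d-1)$-connective.

Now construct the lift by downward induction on $|U|$. To extend it to $U$, we must lift the given cone from $Y_U$ to $(Y_V)_{V\supsetneq U}$. The space of lifts is a limit of fibres of (6.1) over the poset $\{V: V\supsetneq U\}$. This poset has dimension $d-|U|\le d-1$, so the space of lifts is nonempty by (O). ∎

### Reduction to special diagrams

Let $Y$ be an $I$-diagram of connected $R$-local infinite loop spaces with limit $Z$. We modify it at each $U\ne[d]$, in the chosen order.

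Write $Y_U=\Omega^\infty E$ with $E$ an $R$-local $1$-connective spectrum. Let $E'$ be the fibre of the counit $\epsilon\colon\Sigma^\infty_R\Omega^\infty E\to E$. Since $\Omega^\infty\epsilon\circ\eta\simeq\mathrm{id}$, the spectrum $E'$ is $1$-connective. Adding $\eta$ to the fibre inclusion gives an equivalence
$$Y_U\times\Omega^\infty E'\xrightarrow{\ \simeq\ }Q_RY_U .\tag{6.2}$$

Choose $a\notin U$. Let $K$ be the diagram with value $\Omega^\infty E'$ at $U$ and at $U\cup\{a\}$, the identity map between them, and value $*$ elsewhere. Extend it to a full cube by $K_\emptyset=*$. All edges in direction $a$ are equivalences, so the cube is cartesian and $\lim_IK\simeq *$.

Replace $Y$ by $Y\times K$. The limit is still $Z$, the earlier vertices are unchanged, and all vertices remain connected $R$-local infinite loop spaces. Let $X_U$ be the old space $Y_U$. By (6.2), the new vertex at $U$ is $Q_RX_U$, and the map into it from $\Lambda_UY$ factors through $\eta$. So the diagram is now special up to and including $U$.

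At the last vertex, put $X_{[d]}=Y_{[d]}$ and compose with $\eta\colon Y_{[d]}\to Q_RY_{[d]}$. The result is a special diagram, which lifts to $\mathcal N_m$ by Lemma 6.1. Compose the lift, at its terminal vertex, with the algebra map $\operatorname{triv}(\epsilon)$. Since $\Omega^\infty\epsilon\circ\eta\simeq\mathrm{id}$, this gives a lift of $Y$ itself. Its limit is a $P_m$-algebra with underlying space $Z$. This completes the proof of Theorem A. ∎

**Proof of Corollary C.** A map $X\to Z$ into a $P_m$-algebra factors as $X\to P_mX\to P_mZ\to Z$. So the first statement follows from Theorem A.

For naturality, take $R=\mathbb Z_{(p)}$ or $\mathbb Q$ and $\ell(m)=d$. In $\mathcal C$ we have $(\operatorname{Tot}_d)_R\simeq\lim_{U\in I}\Omega^\infty G_U$, where $G_U=\Sigma^\infty_RQ^{|U|-1}$ is positive by Lemma 4.2. By Propositions 4.4 and 5.3, each restriction map
$$\operatorname{Nat}(P_m,\Omega^\infty G_U)\to\operatorname{Nat}(\mathrm{id},\Omega^\infty G_U)$$
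has $d$-connective fibres. Since $I$ has dimension $d$, (O) gives the required natural extension. ∎

## 7. Optimality

### Proof of Theorem B(2) and (3)

Work locally at an odd prime $p$. We use the following classical computations [Se; To, Ch. XIII]. The map $S^3\to QS^3$ is an isomorphism on $\pi_i$ for $i\le4p-4$, while
$$\pi_{4p-3}S^3=\mathbb Z/p,\qquad\pi_{4p-3}QS^3=0.$$
By [AM], $P_nS^3\to QS^3$ is a $p$-local equivalence for $1\le n<p$. Therefore:

(∗) If some map $S^3\to Z$ is nonzero on $\pi_{4p-3}(-)_{(p)}$, then $\operatorname{nil}(Z)\ge p$.

The space $\tau_{\le4p-3}S^3_{(p)}$ is the fibre of a map
$$\tau_{\le4p-4}QS^3_{(p)}\to K(\mathbb Z/p,4p-2)$$
between infinite loop spaces. So it has $\operatorname{ld}\le1$ and $\operatorname{epfl}\le2$. By (∗) and Theorem A, it has $\operatorname{nil}=p$.

Now let $Z$ be as in (3). By construction, $\operatorname{ld}(Z)\le1$ and $\operatorname{epfl}(Z)\le2$. The pair $(QS^3,S^3)$ is $p$-locally $(4p-3)$-connected. By the Hurewicz theorem,
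$$\pi_{4p-2}(QS^3,S^3)\to\pi_{4p-2}Q(QS^3/S^3)$$
is a $p$-local isomorphism. Comparing long exact sequences, the canonical map $S^3\to Z$ is a $p$-local isomorphism on $\pi_{4p-3}$. So $\operatorname{nil}(Z)\ge p$ for every odd $p$. Likewise $\operatorname{nil}(Z_R)\geq p$ for every odd $p$ not invertible in $R$.

None of these spaces is an infinite loop space, since each has $\operatorname{nil}>1$. So $\operatorname{ld}=1$ and $\operatorname{epfl}=2$ in every case. ∎

### Proof of Theorem B(1)

Put $k=p^d$, and let $L_T$ denote $T(d)$-localization at $p$. We use three published results.

**(i)** The Bousfield–Kuhn functor $\Phi\colon\mathcal S_*\to\mathrm{Sp}_{T(d)}$ preserves finite limits, and $\Phi\Omega^\infty\simeq L_T$. Bousfield's functor $\Theta$, from $\mathrm{Sp}_{T(d)}$ to simply connected $p$-local spaces, satisfies $L_T\Sigma^\infty\Theta\simeq\mathrm{id}$. Heuts [He] proves that
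$$\Phi\Theta E\simeq L_T\bigoplus_{j\ge1}(\partial_j\mathrm{id}\wedge E^{\wedge j})_{h\Sigma_j},$$
splitting the Goodwillie tower $\{\Phi P_j\Theta E\}$. In particular, $\Phi\Theta E\to\Phi P_k\Theta E$ has a section.

**(ii)** Taylor towers of polynomial functors of spectra split after $T(d)$-localization [K1].

**(iii)** Let $E$ be Morava $E$-theory of height $d$, and let $\kappa$ be an algebraic closure of the fraction field of $E^0$. For a finite $\Sigma_k$-set $T$, the ring $\kappa\otimes_{E^0}E^*(T_{h\Sigma_k})$ is concentrated in even degrees. In degree zero it is naturally the ring of $\kappa$-valued functions on the $\Sigma_k$-orbits of pairs $(\alpha\colon\mathbb Z_p^d\to\Sigma_k,\ t\in T^{\operatorname{im}\alpha})$ [HKR].

Let $X=\Theta(L_T\mathbb S)$, and let $Z$ be the base-point component of $\operatorname{Tot}_dX$. Then $Z$ is $p$-local and $\operatorname{ld}(Z)\le d$. By Theorem A, it suffices to prove $\operatorname{nil}(Z)\ge k$.

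Suppose not. Then $X\to\operatorname{Tot}_dX$ factors through $P_{k-1}X$. We derive a contradiction by considering the map of $k$-th layers
$$g\colon L_T(\partial_k\mathrm{id})_{h\Sigma_k}\longrightarrow L_T(\partial_k\operatorname{Tot}_d)_{h\Sigma_k}.$$

*The map $g$ is null.* Let $F=P_k(\operatorname{Tot}_d)$. By (i), the tower $\{\Phi\circ P_jF\circ\Theta\}_{j\le k}$ has layers $L_T(\partial_jF\wedge(-)^{\wedge j})_{h\Sigma_j}$. So it is a Taylor tower in $T(d)$-local spectra. By (ii), the inclusion $\iota'$ of its top layer into $\Phi FX$ is split injective.

Let $\iota$ be the inclusion of the top layer into $\Phi P_kX$, and let $s\colon\Phi P_kX\to\Phi X$ be a section, as in (i). The map $s\iota$ becomes null in $\Phi P_{k-1}X$. By our assumption it becomes null in $\Phi\operatorname{Tot}_dX$, and hence in $\Phi FX$. But its image in $\Phi FX$ is $\iota'g$. So $g$ is null.

*The map $g$ is not null.* Let $A=(\mathbb Z/p)^d\le\Sigma_k$ act regularly, and choose a surjection $\alpha\colon\mathbb Z_p^d\to A$. Let $e_\alpha\in\kappa\otimes E^0(B\Sigma_k)$ be the corresponding idempotent. For a spectrum $M$ with $\Sigma_k$-action, put
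$$\mathcal H^*(M)=e_\alpha\big(\kappa\otimes_{E^0}E^*(M_{h\Sigma_k})\big).$$
This is a $2$-periodic cohomological functor. The group $A$ is its own centralizer in $\Sigma_k$. So by (iii), $\mathcal H^*(\mathbb S[T])$ is even, of dimension $|T^A|$.

The $A$-invariant partitions of $A$ are the partitions into cosets of a subgroup. So the $A$-fixed $s$-cells of $K_k$ are the flags $0=A_0<\dots<A_s=A$. Let $f_s$ be their number. Since $f_s=0$ for $s>d$, (G3) shows that
$$\mathcal H^*(\partial_k\operatorname{Tot}_d)\longrightarrow\mathcal H^*(\partial_k\mathrm{id})$$
is an isomorphism. The common Euler characteristic is $\sum_s(-1)^sf_s$. This is the Möbius number of the subspace lattice of $\mathbb F_p^d$, namely
$$(-1)^dp^{\binom d2}\ne0 .$$
As $E$ is $T(d)$-local, $g$ is nonzero in $E$-cohomology. This contradiction proves Theorem B(1). ∎

The lower bound in Theorem A is also attained for every $d$. If $G$ is a uniquely divisible nilpotent group of class $d+1$, then $\operatorname{nil}(BG)=d+1$ by [CSV], and so $\operatorname{ld}(BG)=d$ by Theorem A(2).
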